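# Capitulation of ideal classes and of even $K$-groups of number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell$ be an odd prime and $N$ any algebraic extension of a number field $F$ containing its cyclotomic $\mathbb Z_\ell$-extension. We show that the capitulation kernels in $N$ of $K_{2i}(O_F)$ and of the matching component of the $\ell$-class group are isomorphic modulo an explicit power of $\ell$, up to an error term which counts $\ell$-adic places. A parallel statement holds for wild kernels and logarithmic classes. In a $\mathbb Z_\ell^d$-extension, capitulation of even $K$-groups occurs in every layer or in none. These results answer a question of M. F. Lim.

**Résumé.** Nous comparons les noyaux de capitulation des $K$-groupes pairs et des groupes de classes dans toute extension contenant la $\mathbb Z_\ell$-extension cyclotomique, ce qui répond à une question de M. F. Lim.

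## Introduction

It has been known since J. Tate [Ta] that the even $K$-groups of a ring of integers resemble its class groups modulo small powers of a prime $\ell$. Precise forms of this comparison are due to F. Keune [Ke] and M. F. Lim [L1] for the tame kernels, and to J.-F. Jaulent and A. Michel [JM] for the wild kernels.

Less is known about the *capitulation kernels*, formed by the elements that die in a given extension. For $K$-groups they were studied by B. Kahn [Ka], and bounded in cyclic extensions by J. Assim and A. Movahhedi [AM] and by K. Hutchinson [Hu]. In the cyclotomic $\mathbb Z_\ell$-extension itself, the kernels of the sufficiently high layers are twists of a single finite module (see [KM], [Va] and [JM, Th. 16]).

For class groups, M. Ozaki [Oz] and S. Fujii [Fu] related capitulation in a $\mathbb Z_\ell^d$-extension to pseudo-null submodules of the Iwasawa module, hence to the weak form of Greenberg's generalized conjecture. Lim [L3] recently proved analogues for even $K$-groups. For $\mathbb Z_\ell^d$-extensions containing the cyclotomic one, he deduced a criterion for the classical Iwasawa module whose hypothesis is $K$-theoretic. In his closing remarks he asks whether that hypothesis can be phrased with ideal classes alone, and more generally how the two kinds of capitulation are related. He leaves this problem open.

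The purpose of this article is to solve it, for *every* extension containing the cyclotomic tower, with no restriction on the Galois group or on the ramification.

The obstacle is that kernels do not commute with reduction modulo $\ell^r$, so a congruence between two maps says little about their kernels. We get round it by realizing the capitulation kernels of the different twists as the torsion subgroups of the twisted coinvariants of one auxiliary Iwasawa module of positive rank. The codescent argument of [JM, Th. 3] applies to that module, and the free parts then cancel.

Three features of the answer should be noted. First, it holds over the base field, and not just asymptotically (Theorem 3). Secondly, in a $\mathbb Z_\ell^d$-extension the base field detects whether the $K$-groups capitulate in any layer, and we obtain the converse of Lim's theorem on projective dimension (Theorem 8 and Corollary 9). Finally, the error term vanishes under Lim's hypotheses but is unavoidable in general: the appendix shows that each kind of capitulation can occur without the other.

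## 1. Class groups, even $K$-groups and their Iwasawa modules

Throughout, $\ell$ is an odd prime and $F$ is a number field. A *layer* of an algebraic extension $N/F$ is a finite subextension. For an abelian group $B$ we write $B/\ell^r$ for $B/\ell^rB$, and $B[\ell^r]$ for the $\ell^r$-torsion. If $B$ is finite, these two groups are isomorphic.

### 1.a. Characters and twists

Write the cyclotomic character of $G_F$ as $\omega\kappa$, where $\omega$ has order dividing $\ell-1$ and $\kappa$ takes values in $1+\ell\mathbb Z_\ell$. We fix a power $\chi$ of $\omega$ and put $T=\mathbb Z_\ell(1)\otimes\chi^{-1}$. An integer $i$ is called *admissible* if $i\ge1$ and $\omega^{-i}=\chi$. In that case $T\otimes\kappa^i=\mathbb Z_\ell(i+1)$.

Let $F^c=\bigcup F_n$ be the cyclotomic $\mathbb Z_\ell$-extension and $\gamma$ a topological generator of $\Gamma=\mathrm{Gal}(F^c/F)$. Put
$$\Gamma_n=\Gamma^{\ell^n},\qquad \Lambda=\mathbb Z_\ell[[\Gamma]],\qquad \nu_n=1+\gamma+\dots+\gamma^{\ell^n-1}.$$
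Define $m\ge1$ by $\kappa(\Gamma)=1+\ell^m\mathbb Z_\ell$. Thus $\ell^m$ is the number of $\ell$-power roots of unity in $F(\mu_\ell)$.

For a $\Lambda$-module $X$ and $s\in\mathbb Z$, let $X\langle s\rangle=X\otimes\kappa^s$ and
$$X_s=X\langle s\rangle_\Gamma=X/(\kappa(\gamma)^s\gamma-1)X.$$
With the convention $v_\ell(0)=\infty$, we then have
$$X_s/\ell^r=X_{s'}/\ell^r\qquad\text{for } r\le m+v_\ell(s-s').\tag{1}$$

For a finite extension $E/F$, let $\varepsilon(E)$ be $1$ if $\chi$ is trivial on $G_E$, and $0$ otherwise. Put
$$t(E)=\#\{v\mid\ell \text{ in } E:\ \chi \text{ is trivial on } G_{E_v}\}-\varepsilon(E).$$
For an infinite extension $N/F$, let $t(N)$ be the supremum of $t(E)$ over the layers.

*Example.* We have $t(N)=0$ when $\chi=1$ and $N$ has only one $\ell$-adic place. We also have $t(N)=0$ for every Galois pro-$\ell$ extension $N/F$ under the condition

$$\chi\text{ is non-trivial on }G_{F_v}\text{ for every } v\mid\ell.\tag{L}$$

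Condition (L) holds if $\chi\neq1$ and $\ell$ is unramified in $F$. It also holds in the situation of [L3]. There $i$ is odd and the $\ell$-adic places do not split in the quadratic extension $F(\zeta_\ell)/F(\zeta_\ell+\zeta_\ell^{-1})$, so that $\omega^{i}$ takes the value $-1$ on every $G_{F_v}$.

### 1.b. Review of the groups to be compared

Let $E/F$ be finite. For $s=0$ or $s$ admissible, put
$$H_s(E)=H^2_{\text{ét}}(O_E[1/\ell],\,T\otimes\kappa^s).$$

For $i$ admissible, $H_i(E)$ is finite and isomorphic to $\mathbb Z_\ell\otimes K_{2i}(O_E)$, functorially in $E$. This combines theorems of Quillen, Borel, Tate, Soulé, Dwyer–Friedlander and Rost–Voevodsky (see [We, VI.8]). The *wild kernel* is the subgroup
$$W_i(E)=\ker\Big(H_i(E)\to\bigoplus_{v\mid\ell}H^2(E_v,\mathbb Z_\ell(i+1))\Big).$$

For a number field $k$, let $Cl_k$ be its $\ell$-class group and $Cl'_k$ the quotient of $Cl_k$ by the classes of the $\ell$-adic primes. Let $A(E)$ be the $\chi$-component of $Cl'_{E(\mu_\ell)}$ for the action of $\mathrm{Gal}(E(\mu_\ell)/E)$. Kummer theory and the description of the Brauer group by local invariants give an exact sequence
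$$0\to A(E)\to H_0(E)\to\bigoplus_{v\mid \ell}H^2(E_v,T)\to\mathbb Z_\ell^{\varepsilon(E)}\to0.\tag{2}$$
Here $H^2(E_v,T)$ is $\mathbb Z_\ell$ if $\chi$ is trivial on $G_{E_v}$, and $0$ otherwise. So $H_0(E)$ has rank $t(E)$ and torsion subgroup $A(E)$. If $E$ satisfies (L), the free $\mathbb Z_\ell$-module on the $\ell$-adic primes of $E(\mu_\ell)$ has no $\chi$-component, and then $A(E)=Cl_{E(\mu_\ell)}^\chi$.

Finally, let $\widetilde{Cl}_k$ be the $\ell$-group of logarithmic classes of $k$. We use the following facts from [Ja] (see also [JM, §1]).

- The group $\widetilde{Cl}_k$ is a subquotient of the $\ell$-adic idèle class group. It has norm and extension maps induced by those of the idèles.
- Let $\mathcal C_k$ be the Galois group of the maximal abelian pro-$\ell$ extension of $k^c$ in which all places split completely. Class field theory identifies $\widetilde{Cl}_k$ with the coinvariants of $\mathcal C_k$ under $\mathrm{Gal}(k^c/k)$, norms corresponding to the natural maps.
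- The identity on idèles induces a map $\widetilde{Cl}_k\to Cl'_k$, which commutes with norms and extension maps. In the projective limit along $k^c/k$, both sides become $\mathcal C_k$.

We write $W_0(E)$ for the $\chi$-component of $\widetilde{Cl}_{E(\mu_\ell)}$ and $\delta(E)$ for its $\mathbb Z_\ell$-rank. We let $\delta(N)$ be the supremum of $\delta(E)$ over the layers of $N/F$. The Gross–Kuz'min conjecture predicts that $\delta(N)=0$. This is known when $N$ is abelian over $\mathbb Q$ [G1].

### 1.c. Capitulation kernels and codescent

**Definition 1.** *Let $N/F$ be algebraic and let $P$ be one of the above functors. We write $\mathrm{Cap}(P,N/F)$ for the union of the kernels of $P(F)\to P(E)$ over the layers $E$ of $N/F$. For $P=H_i,\ A,\ W_i,\ W_0$ this group is denoted respectively by*
$$\mathrm{Cap}_{2i}(N/F),\qquad \mathrm{Cap}_{\rm cl}(N/F),\qquad \mathrm{Cap}^w_{2i}(N/F),\qquad \mathrm{Cap}_{\log}(N/F).$$

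Restriction multiplies local invariants by local degrees, so it is injective on the local term of (2). Hence $\mathrm{Cap}(H_0,N/F)=\mathrm{Cap}_{\rm cl}(N/F)$.

All these groups are finite. For $\mathrm{Cap}_{\log}$, note that extension followed by the norm is multiplication by the degree. So $\mathrm{Cap}_{\log}$ lies in the torsion of a finitely generated $\mathbb Z_\ell$-module.

Now fix a finite extension $E/F$ and put $E_n=E\otimes_FF_n$. This algebra is a product of copies of the compositum $EF_n$, and we extend our functors to it additively. Let $P$ stand for either $H$ or $W$, and form the limits under the norm maps
$$X=\varprojlim P_0(F_n),\qquad Y=\varprojlim P_0(E_n).$$

**Proposition 2.** *The $\Lambda$-modules $X$ and $Y$ are finitely generated and torsion, and the extension maps induce a homomorphism $\varphi:X\to Y$. For $s=0$ or $s$ admissible there are isomorphisms*
$$X\langle s\rangle_{\Gamma_n}\simeq P_s(F_n),\qquad Y\langle s\rangle_{\Gamma_n}\simeq P_s(E_n).$$
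*Under them, $P_s(F)\to P_s(E)$ is induced by $\varphi$, and $P_s(E)\to P_s(E_n)$ is induced by the action of $\nu_n$ on $Y\langle s\rangle$.*

*Proof.* The isomorphisms are classical, and due to P. Schneider [Sc] for the wild kernels. We go through them because we need their compatibility with $\varphi$ when $E/F$ is arbitrary.

Take first $P=H$. The cover $O_{F_n}[1/\ell]$ of $O_F[1/\ell]$ is étale and Galois, and $O_{E_n}[1/\ell]$ is its base change. Pull-back therefore commutes with corestriction, which defines $\varphi$.

The character $\kappa^s$ is trivial modulo $\ell^k$ on $\Gamma_n$ for $n\ge k$. Taking limits over $n$ and $k$ of the cohomology with coefficients modulo $\ell^k$ gives
$$\varprojlim H_s(E_n)=Y\langle s\rangle,$$
compatibly with pull-back.

Rings of $\ell$-integers have $\ell$-cohomological dimension at most $2$. So corestriction on $H^2$ in a Galois étale cover induces an isomorphism from the coinvariants [NSW, 3.3.11 and 8.3.18]. This gives $Y\langle s\rangle_{\Gamma_n}\simeq H_s(E_n)$. The statement about $\nu_n$ is the formula $\mathrm{res}\circ\mathrm{cor}=\nu_n$. Since $Y_i$ is finite for admissible $i$, the compact module $Y$ is finitely generated and torsion. The case $E=F$ gives the statements about $X$.

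Now take $P=W$. Keep the letter $Y$ for the module just studied, and write $Y'$ for the new one. By §1.b we have $Y'=\varprojlim A(E_n)$, compatibly with extension maps, and $Y'_{\Gamma_n}\simeq W_0(E_n)$. The norm followed by the extension map is again $\nu_n$. This settles the case $s=0$.

Passing to the limit in (2) gives an exact sequence
$$0\to Y'\to Y\to B_1\to B_0\to0.$$
The $\ell$-adic places are finitely decomposed in the cyclotomic tower. So $B_0$ and $B_1$ are free $\mathbb Z_\ell$-modules of finite rank on which an open subgroup of $\Gamma$ acts trivially. For any submodule $B$ of either of them and any $i\ne0$, it follows that
$$H_1(\Gamma_n,B\langle i\rangle)\simeq B\langle i\rangle^{\Gamma_n}=0.$$
The sequence thus stays exact after twisting by $\kappa^i$ and taking $\Gamma_n$-coinvariants. Twisting and codescent apply to local $H^2$ just as above, so the middle arrow becomes the localization map of $H_i(E_n)$. Hence $Y'\langle i\rangle_{\Gamma_n}\simeq W_i(E_n)$, and the compatibilities are inherited from $H_i$. ∎

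## 2. The comparison theorem and its consequences

We can now state the main result. When the extension $N/F$ is clear, we omit it from the notation.

**Theorem 3.** *Let $N$ be an algebraic extension of $F$ containing $F^c$, and let $i$ be admissible.*

*(i) If $j$ is admissible and $r\le m+v_\ell(i-j)$, then*
$$\mathrm{Cap}_{2i}/\ell^r\simeq\mathrm{Cap}_{2j}/\ell^r\qquad\text{and}\qquad \mathrm{Cap}^w_{2i}/\ell^r\simeq\mathrm{Cap}^w_{2j}/\ell^r.$$

*(ii) Let $r\le m+v_\ell(i)$. If $t(N)=0$, then*
$$\mathrm{Cap}_{2i}/\ell^r\simeq\mathrm{Cap}_{\rm cl}/\ell^r.\tag{$\star$}$$
*If $\delta(N)=0$, then $\mathrm{Cap}^w_{2i}/\ell^r\simeq\mathrm{Cap}_{\log}/\ell^r$.*

*(iii) In general, for $r\le m+v_\ell(i)$ and every sufficiently large layer $E$, there are exact sequences*
$$(\mathbb Z/\ell^r)^{t(E)}\to\mathrm{Cap}_{2i}/\ell^r\oplus(\mathbb Z/\ell^r)^{t(E)-t(F)}\to\mathrm{Cap}_{\rm cl}/\ell^r\to0,$$
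$$(\mathbb Z/\ell^r)^{\delta(E)}\to\mathrm{Cap}^w_{2i}/\ell^r\oplus(\mathbb Z/\ell^r)^{\delta(E)-\delta(F)}\to\mathrm{Cap}_{\log}/\ell^r\to0.$$

*Remark.* The extension $N/F$ need not be Galois, and it may ramify at infinitely many places. No conjecture is assumed. The value $r=1$ is always allowed. The maps are homomorphisms of abstract groups and are not canonical.

The algebraic core of the proof is the following lemma.

**Lemma 4.** *Let $\varphi:X\to Y$ be a homomorphism of finitely generated $\Lambda$-modules, where $Y$ is torsion and has no non-zero finite submodule. For $u\in\mathbb Z$, let $C_u$ be the kernel of $X_u\to Y_u$, and let $x_u$, $y_u$ be the $\mathbb Z_\ell$-ranks of $X_u$, $Y_u$.*

*Suppose that $x_i=y_i=0$, that $C_s$ is finite, and that $r\le m+v_\ell(i-s)$. Then $y_s\ge x_s$ and there is an exact sequence*
$$(\mathbb Z/\ell^r)^{y_s}\to C_i/\ell^r\oplus(\mathbb Z/\ell^r)^{y_s-x_s}\to C_s/\ell^r\to0.$$

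*Proof.* The inequality $y_s\ge x_s$ follows from the finiteness of $C_s$.

By [NSW, 5.3.19], $Y$ has projective dimension at most $1$. Being torsion, it has a resolution
$$0\to\Lambda^b\xrightarrow{\alpha}\Lambda^b\xrightarrow{\pi}Y\to0.$$
Consider the fibre product
$$Z=\{(x,w)\in X\oplus\Lambda^b:\ \varphi(x)=\pi(w)\}.$$
Let $p$ and $q$ be its two projections, and put $\iota(w)=(0,\alpha w)$. Then $p$ is surjective, with kernel $\iota(\Lambda^b)$. For $u\in\{i,s\}$, taking twisted coinvariants gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
\mathbb Z_\ell^b&\xrightarrow{\ \iota_u\ }&Z_u&\xrightarrow{\ p_u\ }&X_u&\to&0\\
\|&&\downarrow{\scriptstyle q_u}&&\downarrow{\scriptstyle \varphi_u}\\
\mathbb Z_\ell^b&\xrightarrow{\ \alpha_u\ }&\mathbb Z_\ell^b&\xrightarrow{\ \pi_u\ }&Y_u&\to&0.
\end{array}$$

Put $D_u=\ker q_u$. We claim that the sequence
$$\ker\alpha_u\xrightarrow{\iota_u} D_u\xrightarrow{p_u} C_u\to0\tag{3}$$
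is exact. Let $z\in Z_u$ lift an element of $C_u$. Then $\pi_uq_uz=0$, so $q_uz=\alpha_uw$ for some $w$, and $z-\iota_uw$ is a lift lying in $D_u$. Next, let $z\in D_u$ satisfy $p_uz=0$. Then $z=\iota_uw$ for some $w$, and $\alpha_uw=q_uz=0$. This proves the claim. Note that $\ker\alpha_u$ is free of rank $y_u$.

The image of $q_u$ is $\pi_u^{-1}(\varphi_u(X_u))$. It is a free $\mathbb Z_\ell$-module. Its rank is $(b-y_u)+x_u$, because $C_u$ is finite. Hence
$$Z_u\simeq D_u\oplus\mathbb Z_\ell^{\,b-y_u+x_u}.$$
For $u=i$, sequence (3) gives $D_i\simeq C_i$, so $Z_i\simeq C_i\oplus\mathbb Z_\ell^b$.

By (1) we have $Z_i/\ell^r=Z_s/\ell^r$. That is,
$$C_i/\ell^r\oplus(\mathbb Z/\ell^r)^b\simeq D_s/\ell^r\oplus(\mathbb Z/\ell^r)^{b-y_s+x_s}.$$
Cancellation holds for finite abelian groups, so
$$D_s/\ell^r\simeq C_i/\ell^r\oplus(\mathbb Z/\ell^r)^{y_s-x_s}.$$
Reducing (3) modulo $\ell^r$, for $u=s$, completes the proof. ∎

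*Proof of the Theorem.* Let $P$ be $H$ or $W$, and let $s$ be $0$ or $j$. The capitulation kernels are finite. So every sufficiently large layer $E$ satisfies
$$\mathrm{Cap}(P_u,N/F)=\ker\big(P_u(F)\to P_u(E)\big)\qquad\text{for }u\in\{i,s\}.$$

Let $\varphi:X\to Y$ be the homomorphism attached to $E$ by Proposition 2. Let $Y^0$ be the largest finite submodule of $Y$, and put $\overline Y=Y/Y^0$. For $n$ large, $\nu_n$ kills the finite modules $Y^0\langle i\rangle$ and $Y^0\langle s\rangle$. Proposition 2 then gives, for $u\in\{i,s\}$,
$$\ker\big(P_u(F)\to P_u(E)\big)\subset\ker(X_u\to\overline Y_u)\subset\ker\big(P_u(F)\to P_u(E_n)\big).$$

The last group is the kernel of $P_u(F)\to P_u(EF_n)$. Since $N$ contains $F^c$, the field $EF_n$ is a layer of $N/F$. Both outer groups are therefore equal to $\mathrm{Cap}(P_u,N/F)$, and so
$$\mathrm{Cap}(P_u,N/F)=\ker(X_u\to\overline Y_u).$$

Apply Lemma 4 to $X\to\overline Y$. The numbers $x_u$ and $y_u$ are the ranks of $P_u(F)$ and $P_u(E)$. They vanish for admissible $u$, which gives (i). For $u=0$ they equal $t(F),t(E)$ if $P=H$, and $\delta(F),\delta(E)$ if $P=W$. This gives (iii), of which (ii) is a special case. ∎

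### 2.a. Bounds, total capitulation and exact isomorphisms

In this subsection $N$ contains $F^c$ and $i$ is admissible. We begin by counting elements in Theorem 3 (iii).

**Corollary 5.** *For $1\le r\le m+v_\ell(i)$ we have*
$$\ell^{-r(t(N)-t(F))}\,\big|\mathrm{Cap}_{\rm cl}[\ell^r]\big|\ \le\ \big|\mathrm{Cap}_{2i}[\ell^r]\big|\ \le\ \ell^{\,r\,t(F)}\,\big|\mathrm{Cap}_{\rm cl}[\ell^r]\big|,$$
*the left side being read as $0$ if $t(N)=\infty$. The same bounds hold for $\mathrm{Cap}^w_{2i}$ and $\mathrm{Cap}_{\log}$, with $\delta$ in place of $t$.*

The factor in the upper bound depends only on the base field. This gives an implication that holds however the $\ell$-adic places behave in $N$.

**Corollary 6.** *Suppose that $t(F)=0$, and let $1\le r\le m+v_\ell(i)$. If all of $K_{2i}(O_F)[\ell^r]$ capitulates in $N$, then all of $A(F)[\ell^r]$ capitulates in $N(\mu_\ell)$. The converse holds when $t(N)=0$.*

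*Proof.* Here $H_0(F)=A(F)$ is finite. By (1) and Proposition 2, the groups $H_i(F)[\ell^r]$ and $A(F)[\ell^r]$ have the same order. Both statements now follow from Corollary 5. ∎

*Example.* Take $F=\mathbb Q$, $\ell=691$ and $i=11$, so that $K_{22}(\mathbb Z)\simeq\mathbb Z/691$. Let $N\supset\mathbb Q^c$ be a field none of whose layers has a $691$-adic completion containing $\mu_{691}$. Since $11$ is prime to $690$, we have $t(N)=0$. Thus $K_{22}(\mathbb Z)$ dies in $N$ if and only if the classes of order $691$ in the $\omega^{-11}$-component of $Cl_{\mathbb Q(\mu_{691})}$ become principal in $N(\mu_{691})$.

The congruence $(\star)$ often determines the kernels themselves.

**Proposition 7.** *Suppose that $t(N)=0$.*

*(i) If one of the groups $\mathrm{Cap}_{2i}(N/F)$ and $\mathrm{Cap}_{\rm cl}(N/F)$ has exponent less than $\ell^{m+v_\ell(i)}$, then they are isomorphic.*

*(ii) If $N/F^c$ is finite, there is an $n_0$ such that $\mathrm{Cap}_{2i}(N/F_n)\simeq\mathrm{Cap}_{\rm cl}(N/F_n)$ for all $n\ge n_0$ and all admissible $i$.*

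*Proof.* Let $B$ be a finite abelian $\ell$-group such that $B/\ell^r$ is killed by $\ell^{r-1}$. Then $\ell^{r-1}B=\ell^rB$, so $\ell^{r-1}B=0$. Together with $(\star)$, this proves (i).

For (ii), replacing $F$ by $F_n$ replaces $m$ by $m+n$. It is therefore enough to bound the exponent of $\mathrm{Cap}_{2i}(N/F_n)$ independently of $n$ and $i$.

Put $e=[N:F^c]$ and let $x\in\mathrm{Cap}_{2i}(N/F_n)$. For some $k\geq n$, the element $x$ dies in an extension of degree $e$ of $F_k$. The even $K$-groups of a ring of integers embed in those of its fraction field, so the transfer shows that $ex$ dies in $F_k$.

Let $X=\varprojlim H_0(F_n)$. By Proposition 2, $ex$ has a lift to $X\langle i\rangle$ that is killed by $\nu_k/\nu_n$. The kernel of $\nu_k/\nu_n$ is finite, because $X\langle i\rangle_{\Gamma_k}$ is finite. So this lift lies in the largest finite submodule $X^0$, and $e\,|X^0|$ kills $x$. ∎

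### 2.b. Absence of capitulation in Lie extensions

In this subsection $N/F$ is Galois and unramified outside $\ell$. Its group $G$ is a torsion-free pro-$\ell$ group which is $\ell$-adic analytic. Every $\mathbb Z_\ell^d$-extension is of this kind. The ring $\Omega=\mathbb Z_\ell[[G]]$ is then local, noetherian and of finite global dimension (see [AB]).

Put $\mathcal H_s=\varprojlim H_s(E)$, the limit being taken over the layers. As in Proposition 2, this is a finitely generated $\Omega$-module, and $(\mathcal H_s)_U\simeq H_s(N^U)$ for every open subgroup $U$. If $N\supset F^c$, we also have $\mathcal H_s\simeq\mathcal H_0\otimes\kappa^s$.

**Theorem 8.** *Suppose that $s$ is admissible, or that $s=0$ and $t(N)=0$. The following are equivalent:*

*(a) $\mathrm{Cap}(H_s,N/F)=0$;*

*(b) $\mathrm{Cap}(H_s,N/E)=0$ for some layer $E$;*

*(c) $\mathrm{Cap}(H_s,N/E)=0$ for every layer $E$;*

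*(d) the $\Omega$-module $\mathcal H_s$ has projective dimension at most $1$.*

*Remark.* Here $N$ need not contain $F^c$. For $K$-groups and $G\simeq\mathbb Z_\ell^d$, the implication (d) ⇒ (c) is Lim's [L3]. The finite-level step in our proof of (a) ⇒ (d) is a case of the theorem of W. Gaschütz [Ga] and K. Uchida [Uc] on cohomologically trivial modules. We include the short argument.

*Proof.* Let $U$ be an open normal subgroup of $G$. Put $\overline G=G/U$ and $B=H_s(N^U)$, and let $\nu$ be the sum of the elements of $\overline G$. By hypothesis $B$ is finite. The map $H_s(F)\to B$ is the map $B_{\overline G}\to B$ induced by $\nu$, and its kernel is the Tate group $\hat H^{-1}(\overline G,B)$. So (a) says that this group vanishes for every $U$.

Assume (d), and choose a resolution $0\to\Omega^a\to\Omega^b\to\mathcal H_s\to0$. Injectivity gives $a\le b$, and the finiteness of $H_s(F)$ gives $a\ge b$. The induced endomorphism of $\mathbb Z_\ell[\overline G]^b$ has finite cokernel $B$, so it is injective. Hence $B$ is cohomologically trivial, and (a) holds.

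Assume (a). Choose a surjection $\Omega^b\to\mathcal H_s$, with kernel $R$. Let $R_U$ be the image of $R$ in $\mathbb Z_\ell[\overline G]^b$, so that
$$0\to R_U\to\mathbb Z_\ell[\overline G]^b\to B\to0$$
is exact. Then $\hat H^0(\overline G,R_U)\simeq\hat H^{-1}(\overline G,B)=0$. Since $R_U$ has finite index, its module of invariants has rank $b$. It therefore has a basis of the form $\nu z_1,\dots,\nu z_b$, with $z_k\in R_U$.

The invariants are saturated in $R_U$, so the $\nu z_k$ remain independent in $R_U/\ell$. The map $\mathbb F_\ell[\overline G]^b\to R_U/\ell$ defined by the $z_k$ is thus injective on $\overline G$-invariants. As $\overline G$ is an $\ell$-group, the map is injective. The two sides have the same dimension, so it is bijective. Hence the $z_k$ generate $R_U$.

For each $U$, the $b$-tuples of $R$ whose images generate $R_U$ form a non-empty closed subset of $R^b$. These subsets shrink with $U$, so by compactness $R$ is generated by $b$ elements. Thus $\mathcal H_s$ is the cokernel of an endomorphism of $\Omega^b$. That endomorphism is injective on each $\mathbb Z_\ell[\overline G]^b$, hence injective. This proves (d).

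Finally, let $E$ be any layer and $\Omega'=\mathbb Z_\ell[[\mathrm{Gal}(N/E)]]$. The projective dimension of $\mathcal H_s$ over $\Omega$ is finite, so for $\mathcal H_s\ne0$ it is the largest $k$ with $\mathrm{Ext}^k_\Omega(\mathcal H_s,\Omega)\ne0$. The same holds over $\Omega'$. Induction and coinduction from an open subgroup agree, so
$$\mathrm{Ext}^k_\Omega(\mathcal H_s,\Omega)\simeq\mathrm{Ext}^k_{\Omega'}(\mathcal H_s,\Omega').$$
Condition (d) is therefore the same for $N/E$ as for $N/F$. Applying the equivalence (a) ⇔ (d) to $N/E$ completes the proof. ∎

Combining this with the case $r=1$ of the comparison theorem gives the relation asked for in [L3].

**Corollary 9.** *Suppose moreover that $N\supset F^c$.*

*(i) Either $\mathrm{Cap}_{2i}(N/E)=0$ for all layers $E$ and all admissible $i$, or none of these groups is zero.*

*(ii) Suppose that $t(N)=t(F)$. If $\mathrm{Cap}_{\rm cl}(N/E)\ne0$ for some layer $E$, then the second alternative holds.*

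*(iii) Suppose that $t(N)=0$, for instance that (L) holds. Then for any two layers $E,E'$ and any admissible $i$,*
$$\mathrm{Cap}_{2i}(N/E)\neq0\iff\mathrm{Cap}_{\rm cl}(N/E')\ne0.$$

*Proof.* Theorem 8 lets us change the layer, and Theorem 3 (i) lets us change $i$. This gives (i). For (ii), note that $t(N)=t(E)$ and apply the lower bound of Corollary 5 to $N/E$. For (iii), use Theorem 8 with $s=i$ and with $s=0$ to reduce to $E=E'=F$, and then apply $(\star)$. ∎

### 2.c. The question of pseudo-null submodules

Now let $G\simeq\mathbb Z_\ell^d$ with $d\ge1$. For a finitely generated $\Omega$-module $M$, let $M^0$ be its largest pseudo-null submodule.

It is known that the unramified Iwasawa module is pseudo-null exactly when all classes of *all* layers capitulate (K. F. Lai and K.-S. Tan [LT]; see also [Kt], and [L2] for $K$-groups). For the cyclotomic $\mathbb Z_\ell$-extension of a totally real field with a single, totally ramified, $\ell$-adic place, R. Greenberg [G2] showed that the base field suffices. In the cyclic case considered by Fujii and Lim, it suffices for every $d$.

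**Theorem 10.** *Let $s$ be as in Theorem 8, and suppose that $H_s(F)$ is cyclic. Then $\mathrm{Cap}(H_s,N/F)$ is the image of $\mathcal H_s^0$ in $H_s(F)$. Moreover:*

*(i) $\mathcal H_s^0\ne0$ if and only if $\mathrm{Cap}(H_s,N/F)\ne0$;*

*(ii) $\mathcal H_s$ is pseudo-null if and only if $\mathrm{Cap}(H_s,N/F)=H_s(F)$.*

*Proof.* By Nakayama's lemma, $\mathcal H_s\simeq\Omega/J$ for an ideal $J\ne0$. As in [L3], write $J=fJ_0$, where $f$ is a greatest common divisor of the elements of $J$. Then $\mathcal H_s^0=f\Omega/J\simeq\Omega/J_0$, and the quotient is $\Omega/f$. Both $\Omega/J_0$ and $\Omega/f$ are quotients of $\mathcal H_s$, so their coinvariants under open subgroups are finite.

For an $\Omega$-module $M$, let $M_\infty=\varinjlim M_U$, the transition maps being the sums over coset representatives. Then $\mathrm{Cap}(H_s,N/F)$ is the kernel of $(\mathcal H_s)_G\to(\mathcal H_s)_\infty$. The argument for (d) ⇒ (a) in Theorem 8 shows that $(\Omega/f)_G\to(\Omega/f)_\infty$ is injective. So the capitulation kernel lies in the image of $\mathcal H_s^0$.

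For the opposite inclusion, it is enough to show that $M_\infty=0$ for $M=\Omega/J_0$. We have $M_\infty=M\otimes_\Omega\Omega_\infty$, where $\Omega_\infty$ is the module of locally constant functions from $G$ to $\mathbb Z_\ell$. There is an exact sequence
$$0\to\Omega_\infty\to\Omega_\infty\otimes\mathbb Q\to\Omega^\vee\to0,\tag{4}$$
in which $\vee$ denotes the Pontryagin dual. Every $M_U$ is finite, so $M_\infty\otimes\mathbb Q=0$. Hence $M_\infty$ is a quotient of
$$\mathrm{Tor}_1^\Omega(M,\Omega^\vee)\simeq\mathrm{Ext}^1_\Omega(M,\Omega)^\vee.$$
This group vanishes because $M$ is pseudo-null.

Let $\eta:\Omega\to\mathbb Z_\ell$ be the augmentation. We have shown that the capitulation kernel is the subgroup $\eta(f)\mathbb Z_\ell/\eta(f)\eta(J_0)$ of $\mathbb Z_\ell/\eta(J)$. It is zero exactly when $J_0=\Omega$, and it is the whole group exactly when $f$ is a unit. ∎

We can now express the hypotheses of Lim's criterion entirely in terms of the ideal classes of $F(\mu_\ell)$.

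**Corollary 11.** *Let $N/F$ be a $\mathbb Z_\ell^d$-extension containing $F^c$, and let $\mathcal X$ be the unramified Iwasawa module of $N(\mu_\ell)$. Assume (L), and let $i$ be admissible. Then $Cl_{F(\mu_\ell)}^\chi$ is cyclic if and only if $\mathbb Z_\ell\otimes K_{2i}(O_F)$ is cyclic. In that case:*

*(i) $\mathcal X^\chi$ has a non-zero pseudo-null submodule $\iff$ some non-trivial class of $Cl^\chi_{F(\mu_\ell)}$ capitulates in $N(\mu_\ell)$ $\iff$ some non-zero element of $\mathbb Z_\ell\otimes K_{2i}(O_F)$ capitulates in $N$.*

*(ii) $\mathcal X^\chi$ is pseudo-null $\iff$ all of $Cl^\chi_{F(\mu_\ell)}$ capitulates in $N(\mu_\ell)$ $\iff$ all of $\mathbb Z_\ell\otimes K_{2i}(O_F)$ capitulates in $N$.*

*Proof.* Under (L) we have $H_0(E)=Cl^\chi_{E(\mu_\ell)}$ for every layer $E$. Hence $\mathcal H_0=\mathcal X^\chi$ and $\mathcal H_i\simeq\mathcal X^\chi\otimes\kappa^i$. Twisting preserves both the minimal number of generators and pseudo-nullity. Apply Theorem 10 with $s=0$ and with $s=i$. ∎

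*Remark.* For $d\ge2$, module theory alone cannot remove the cyclicity hypothesis. Write $\Omega=\mathbb Z_\ell[[T_1,\dots,T_d]]$. Let $M$ be the ideal $(T_1,T_2)$ of $\Omega/\ell$, and let $Q$ be the quotient. Then $M^0=0$. By (4),
$$\mathrm{Tor}_1^\Omega(Q,\Omega_\infty)\simeq\mathrm{Ext}^2_\Omega(Q,\Omega)^\vee=0,$$
so $M_\infty$ embeds in $(\Omega/\ell)_\infty$. The map $M_G\to(\Omega/\ell)_G$ is zero, so all of $M_G$ dies in $M_\infty$.

## Appendix: the role of the $\ell$-adic places

We show that the equivalence of Corollary 9 (iii) can fail in either direction when $t(N)>0$. In both examples $\chi=1$, so that $A(E)=Cl'_E$.

We use a theorem of Iwasawa [Wa, Th. 10.4]: if a Galois $\ell$-extension $k'/k$ has at most one ramified place and $Cl_k=0$, then $Cl_{k'}=0$.

**Proposition 12.** *Let $\ell=5$, let $F=\mathbb Q(\sqrt{-1})$, and let $N$ be the $\mathbb Z_5^2$-extension of $F$. Then $t(F)=t(N)=1$ and $A(E)=0$ for every layer $E$. On the other hand, for every positive multiple $i$ of $4$,*
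$$\mathrm{Cap}_{2i}(N/F)=H_i(F)\simeq\mathbb Z/5^{1+v_5(i)}.$$

*Proof.* By class field theory, $\mathrm{Gal}(N/F)$ is the direct product of the inertia groups of $\mathfrak p=(2+\sqrt{-1})$ and $\mathfrak q=(2-\sqrt{-1})$. So $N=N'N''$, where the $\mathbb Z_5$-extensions $N'$ and $N''$ are ramified only at $\mathfrak p$ and only at $\mathfrak q$ respectively.

The element $(2-\sqrt{-1})^4-1$ has norm $640$, so it is not divisible by $\mathfrak p^2$. Hence $\mathfrak q$ is inert in $N'$. By symmetry $\mathfrak p$ is inert in $N''$. Thus neither place splits in $N$, and $t(E)=1$ for every layer.

Apply Iwasawa's theorem to $N'_n/F$, and then to $N'_nN''_n/N'_n$. It shows that the cofinal layers $N'_nN''_n$ have class number prime to $5$. The norm maps between the groups $Cl'_E$ are surjective, because the $5$-adic places do not split. Hence $A(E)=0$ for all layers.

By (2), $H_0(E)\simeq\mathbb Z_5$ with trivial Galois action. Corestriction preserves local invariants, so $\mathcal H_0\simeq\mathbb Z_5$. Then $\mathcal H_i\simeq\mathbb Z_5\otimes\kappa^i$ is pseudo-null, and its coinvariants are $\mathbb Z/5^{1+v_5(i)}$. Theorem 10 (ii) finishes the proof. ∎

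**Scholium 13.** *The upper bound of Corollary 5 is attained, and the modulus in Theorem 3 (i) cannot be increased for the groups $\mathrm{Cap}_{2i}$.*

*Proof.* In Proposition 12 we have $m=1$, and $|\mathrm{Cap}_{2i}[5^r]|=5^r$ for $r\le1+v_5(i)$. This is the first claim. For the second, take $i=4\cdot5^k$ and $j=5i$, so that $m+v_5(i-j)=k+1$. The two kernels are $\mathbb Z/5^{k+1}$ and $\mathbb Z/5^{k+2}$, which differ modulo $5^{k+2}$. ∎

**Proposition 14.** *Let $\ell=3$, let $F$ be a cyclic cubic field of conductor $9\cdot61$, and let $N=F^c$. Then $t(F)=0$, $t(N)=2$ and $\mathrm{Cap}_{\rm cl}(N/F)\ne0$. On the other hand, $\mathrm{Cap}_{2i}(N/E)=0$ for every layer $E$ and every even $i\ge2$.*

*Proof.* Let $k$ be the cubic field of conductor $61$, and let $\mathbb Q_n$ be the layers of $\mathbb Q^c$. Then $F_n=k\mathbb Q_n$ for $n\ge1$. Since $3^5\equiv-1\pmod{61}$, the prime $3$ is a cube modulo $61$ and splits in $k$. Since $61^2\not\equiv1\pmod 9$, the prime $61$ is inert in $\mathbb Q^c$. Iwasawa's theorem, applied to $\mathbb Q_n/\mathbb Q$ and then to $k\mathbb Q_n/\mathbb Q_n$, gives $Cl_{F_n}=0$ for $n\ge1$.

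In $\mathrm{Gal}(F_1/\mathbb Q)$, the decomposition group at $3$ is $\mathrm{Gal}(F_1/k)$ and the inertia group at $61$ is $\mathrm{Gal}(F_1/\mathbb Q_1)$. Both meet $\mathrm{Gal}(F_1/F)$ trivially. So $F_1/F$ is unramified, and the unique $3$-adic place of $F$ splits in it. Hence $A(F)\neq0$, and this group capitulates in $F_1$.

The field $N$ has three $3$-adic places. By (2), $\mathcal H_0$ is the kernel of the sum map $\mathbb Z_3^3\to\mathbb Z_3$. Its twists have no non-zero finite submodule, so they have projective dimension at most $1$ over $\Lambda$. Theorem 8 gives the last assertion. ∎
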